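\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Nonvanishing of all Dirichlet twists to a prime modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be the elliptic curve $y^2=x^3-x$. We prove that there are infinitely many primes $q$ for which the central value $L(E,\chi,1)$ is nonzero for \emph{every} Dirichlet character $\chi$ modulo $q$, so that $E$ has only four points over the $q$-th cyclotomic field. For even characters we prove the same nonvanishing for every curve with complex multiplication and $L(E,1)\neq0$. For curves without complex multiplication and with $L(E,1)\ne0$ we prove it for all even characters of $q$-power conductor, apart from at most two curves in each family of quadratic twists. All of the results are unconditional.
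\end{abstract}

\maketitle

\section{Introduction}

In many families of $L$-functions one expects that no central value vanishes, whereas the available theorems concern a proportion of the family. The standard example is the family of Dirichlet characters modulo a large prime $q$. It is conjectured that $L(1/2,\chi)\neq0$ for all of them, and Khan, Mili\'cevi\'c and Ngo \cite{KMN} proved this for a proportion $5/13-o(1)$. Bui, Pratt and Zaharescu \cite{BPZ} reached $1/2-o(1)$, in suitable ranges of $q$, by assuming that exceptional characters exist, and \v Cech and Matom\"aki \cite{CM} raised this to $1-o(1)$. That assumption has recently been ruled out in \cite{OAI} (see also \cite{Banks}). Even these conditional theorems leave room for $o(q)$ vanishing values.

We are interested in moduli for which there is no vanishing at all. We study this question for the twists
\[
L(E,\chi,s)=\sum_{k\geq1}\frac{a_k\chi(k)}{k^s}
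\]
of the $L$-function of an elliptic curve $E/\Q$, whose central point is $s=1$. Here $\chi$ is always replaced by the primitive character inducing it. In this family the question has a direct arithmetic meaning. By a theorem of Kato \cite[Corollary 14.3]{Kato}, if $K/\Q$ is a finite abelian extension and $L(E,\chi,1)\neq0$ for every character $\chi$ of $\mathrm{Gal}(K/\Q)$, then $E(K)$ is finite.

Rohrlich \cite{Ro} showed that only finitely many twists vanish among the characters unramified outside a fixed finite set of primes. Much less is known when the prime varies. Chinta \cite{Ch} proved that
\begin{equation}\label{eq:chinta}
\#\{\chi\ (\mathrm{mod}\ q): L(E,\chi,1)=0\}\ll_{E,\eps} q^{7/8+\eps}.
\end{equation}
The exponent was lowered by Dasgupta and Khan \cite{DK}, and very recently to $7/10$ in \cite{PS}. These arguments average over the Galois conjugates of $\chi$, and they give no information when the order of $\chi$ is small. At the other extreme, Fearnley, Kisilevsky and Kuwata \cite{FKK} used congruences to produce nonvanishing twists of a given prime order, a method developed much further by Kriz and Nordentoft \cite{KN}. As far as we know, there was no curve for which the left side of \eqref{eq:chinta} had been shown to stay bounded along an infinite sequence of primes. We show that it can be zero.

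\begin{theorem}\label{mthm1}
Let $E$ be the curve $y^2=x^3-x$. For all large $X$ there are $\gg X/(\log X)^2$ primes $q\leq X$ such that
\[
L(E,\chi,1)\neq0\qquad\text{for every character $\chi$ modulo $q$.}
\]
If $E/\Q$ is any elliptic curve with complex multiplication and $L(E,1)\neq0$, then the same holds with ``every character'' replaced by ``every even character''.
\end{theorem}

As a consequence, Fermat's theorem on fourth powers persists in infinitely many cyclotomic fields of prime conductor.

\begin{corollary}\label{cor}
There are $\gg X/(\log X)^2$ primes $q\leq X$ for which the only points of $y^2=x^3-x$ over $\Q(\mu_q)$ are its four rational points of order dividing two. For these $q$, every solution of $A^4-B^4=C^2$ in $\Q(\mu_q)$ has $ABC=0$.
\end{corollary}

Our second theorem concerns curves without complex multiplication. We write $E^{(d)}$ for the quadratic twist of $E$ by a squarefree integer $d$, and $K^+$ for the maximal real subfield of an abelian field $K$. There are always infinitely many $d$ with $L(E^{(d)},1)\neq0$ (see \cite{OS}).

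\begin{theorem}\label{mthm2}
Let $E/\Q$ be an elliptic curve without complex multiplication. For all but at most two of the squarefree integers $d$ with $L(E^{(d)},1)\neq0$, there is an infinite set $S$ of primes such that $L(E^{(d)},\chi,1)\neq0$ whenever
\begin{enumerate}
\item[(i)] $\chi$ is an even character modulo a power of a prime in $S$, or
\item[(ii)] $\chi$ is a product of even characters modulo distinct primes in $S$.
\end{enumerate}
Consequently $E^{(d)}$ has only finitely many points over $\Q(\mu_{q^\infty})^+$ for each $q\in S$, and over the compositum of all the fields $\Q(\mu_q)^+$ with $q\in S$.
\end{theorem}

Our proofs rely on the algebraicity of the central values. They give nothing new for $L(1/2,\chi)$ itself, and we do not settle the conjecture for Dirichlet $L$-functions.

We close the introduction by indicating where the ingredients come from. The average over Galois conjugates is that of Rohrlich and Chinta, and the congruences are those of \cite{FKK} and of Mazur and Tate \cite{MT}. The idea of choosing $q$ so that $q-1$ has very few divisors is borrowed from the work of Gupta and Murty \cite{GM} and Heath-Brown \cite{HB} on Artin's conjecture for primitive roots. What we add is that these tools, together with a bound for the square root of the quadratic twist, account for every character.

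\section{Setup}

Let $E/\Q$ have conductor $N$, and let $f(z)=\sum_k a_ke(kz)$ be the associated newform. For $r\in\Q/\Z$ put
\[
\lambda(r)=2\pi\int_0^\infty f(r+iy)\,dy.
\]
We use three standard facts about these modular symbols (see \cite{Ma} and \cite[Chapter I]{MTT}). First, there are nonzero complex numbers $\Omega^\pm$, depending only on $E$, such that
\[
[r]^\pm:=\frac{\lambda(r)\pm\lambda(-r)}{2\Omega^\pm}\in\Z
\]
for all $r$. Second, for a prime $q\nmid N$ we have the Hecke relation
\begin{equation}\label{eq:hecke}
\sum_{b\,(\mathrm{mod}\ q)}\Big[\frac{r+b}{q}\Big]^\pm=a_q[r]^\pm-[qr]^\pm.
\end{equation}
Third, if $\chi$ is primitive modulo $m$ and $\chi(-1)=\pm1$, then
\begin{equation}\label{eq:birch}
\cL(\chi):=\sum_{a\,(\mathrm{mod}\ m)}\overline\chi(a)\Big[\frac am\Big]^\pm=\frac{\tau(\overline\chi)L(E,\chi,1)}{\Omega^\pm},
\end{equation}
where $\tau$ is the Gauss sum. Thus $\cL(\chi)$ lies in the ring $\Z[\chi]$ generated by the values of $\chi$. Its Galois conjugates are the numbers $\cL(\chi^j)$ with $j$ coprime to the order of $\chi$, so these vanish together. For the trivial character we have $\cL(1)=[0]^+$.

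From now on $q$ is a large prime and
\[
n=\frac{q-1}{2}.
\]
We call $q$ \emph{admissible} if $n$ is coprime to $6$ and either $n$ is prime or $n=\ell_1\ell_2$ with primes $n^{1/4}<\ell_1<\ell_2$. For such $q$ the Legendre symbol $\chi_q$ is odd. The even characters modulo $q$ have order $1$, $\ell$ or $n$, and the odd ones have order $2$, $2\ell$ or $2n$, where $\ell$ denotes a prime factor of $n$.

The plan is as follows. The characters of order $n$ and $2n$ make up almost the whole family, and a first moment detects them. If a twist of order $\ell$ vanishes, then $\ell$ divides $(a_q-2)\cL(1)$. If a twist of order $2\ell$ vanishes, then $\ell$ divides $\cL(\chi_q)$. The last case is the delicate one, since $\cL(\chi_q)$ should have size about $q^{1/2}$, which exceeds $\ell_1$. However, $\cL(\chi_q)$ is essentially the square of an integer that is rarely much larger than $q^{1/4}$, and the sieve provides primes $q$ for which $\ell_1$ lies just beyond this threshold.

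\begin{remark}
\emph{Implied constants may depend on $E$, on the arbitrarily small number $\eps>0$, and on any fixed character or residue class under discussion.}
\end{remark}

\section{Various lemmas}

Our supply of admissible primes is the case $K=2$ of Lemma 1 of Heath-Brown \cite{HB}.

\begin{lemma}[Heath-Brown]\label{lem:sieve}
Let $u$ and $v$ be coprime integers with $16\mid v$ and $\big((u-1)/2,v\big)=1$. There are $\alpha\in(1/4,1/2]$ and $\delta>0$ such that, for large $X$, there are $\gg X/(\log X)^2$ primes $q\leq X$ with $q\equiv u\ (\mathrm{mod}\ v)$ for which $n=(q-1)/2$ is either prime, or a product $\ell_1\ell_2$ of two primes with
\[
n^\alpha\leq\ell_1\leq n^{1/2-\delta}.
\]
\end{lemma}

We shall need to prescribe the value of a quadratic character at these primes.

\begin{lemma}\label{lem:class}
Let $D\neq12$ be the discriminant of a quadratic field and let $v=16|D|$. There is an integer $u$ satisfying the hypotheses of Lemma \ref{lem:sieve} with $\big(\frac Du\big)=-1$.
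\end{lemma}
\begin{proof}
We take $u>0$. The hypotheses say that $u\equiv3\ (\mathrm{mod}\ 4)$ and that $u\not\equiv0,1\ (\mathrm{mod}\ p)$ for each odd prime $p\mid D$. The class $-1$ modulo $v$ satisfies them, and it has the required character value if $D<0$.

If $D>0$, then $D$ is divisible by $8$ or by a prime $p\geq5$, because $D\neq12$. We alter the class $-1$ at one prime so as to change the sign of the character. If $8\mid D$, we replace it by $3$ modulo the power of two in $v$. This works since both primitive characters modulo $8$ take opposite values at $3$ and $7$. Otherwise we replace it modulo $p$ by a class $w\not\equiv0,1$ with $\big(\frac wp\big)=-\big(\frac{-1}p\big)$. Such a class exists since there are at least two residues and two nonresidues modulo $p$.
\end{proof}

The next lemma turns vanishing into divisibility.

\begin{lemma}\label{lem:cong}
Let $\ell$ be a prime. Let $\eta$ and $\xi$ be characters modulo $M$, where $\eta$ has order coprime to $\ell$ and $\xi$ has order $\ell^e>1$. If $w:\Z/M\Z\to\Z$ satisfies $\sum_a\overline{\eta\xi}(a)w(a)=0$, then
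\[
\sum_{a\,(\mathrm{mod}\ M)}\overline\eta(a)w(a)\in\ell\,\Z[\eta].
\]
\end{lemma}
\begin{proof}
Let $\zeta=e(1/\ell^e)$, and for $(a,M)=1$ write $\overline\xi(a)=\zeta^{j(a)}$ with $j(a)\geq0$. The polynomial
\[
P(T)=\sum_{(a,M)=1}\overline\eta(a)w(a)T^{j(a)}\in\Z[\eta][T]
\]
vanishes at $\zeta$. The cyclotomic polynomial $\Phi_{\ell^e}$ is monic, and it is irreducible over $\Q(\eta)$ because the order of $\eta$ is coprime to $\ell$. It therefore divides $P$ in $\Z[\eta][T]$. Now put $T=1$ and use $\Phi_{\ell^e}(1)=\ell$.
\end{proof}

\begin{lemma}\label{lem:norm}
Let $\psi$ be an even primitive character modulo $m$, and let $q\nmid mN$ be prime. Then
\[
\sum_{\substack{a\,(\mathrm{mod}\ mq)\\ q\nmid a}}\overline\psi(a)\Big[\frac a{mq}\Big]^+=\big(a_q-\psi(q)-\overline\psi(q)\big)\cL(\psi).
\]
\end{lemma}
\begin{proof}
First omit the condition $q\nmid a$, and write $a=c+mb$ with $c$ modulo $m$ and $b$ modulo $q$. By \eqref{eq:hecke} the sum becomes
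\[
\sum_{c\,(\mathrm{mod}\ m)}\overline\psi(c)\bigg(a_q\Big[\frac cm\Big]^+-\Big[\frac{qc}m\Big]^+\bigg)=\big(a_q-\psi(q)\big)\cL(\psi).
\]
The terms with $q\mid a$, which must be subtracted, contribute $\overline\psi(q)\cL(\psi)$.
\end{proof}

Our last lemma describes the quadratic twists of $y^2=x^3-x$. Define integers $c(k)$ by
\[
h(z)=\sum_{k\geq1}c(k)e(kz)=\sum_{\substack{r,s,t\in\Z\\ r\equiv1\,(\mathrm{mod}\ 4)}}(-1)^se\big((r^2+8s^2+2t^2)z\big).
\]
Tunnell \cite{Tu}, using a theorem of Waldspurger, showed that $h$ is a cusp form of weight $3/2$ and level $128$, and that for odd squarefree $k\geq1$ the curve $E_k:y^2=x^3-k^2x$ satisfies
\begin{equation}\label{eq:tunnell}
L(E_k,1)=\frac{\beta\,c(k)^2}{4\sqrt k},\qquad \beta=\int_1^\infty\frac{dx}{\sqrt{x^3-x}}.
\end{equation}
In particular $L(E_1,1)\neq0$. The congruence below is also in \cite{Tu}.

\begin{lemma}\label{lem:tunnell}
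Let $E=E_1$. There is a nonzero rational number $\kappa$ such that every prime $q\equiv3\ (\mathrm{mod}\ 8)$ satisfies
\[
\cL(\chi_q)=\kappa\,c(q)^2\qquad\text{and}\qquad c(q)\equiv2\ (\mathrm{mod}\ 4).
\]
Moreover, $\sum_{k\leq X}c(k)^2\ll X^{3/2}$.
\end{lemma}
\begin{proof}
In a representation $q=r^2+8s^2+2t^2$ the integer $t$ is odd, and so nonzero. The representations with $s\neq0$ therefore fall into groups $(r,\pm s,\pm t)$ of four, all counted with the same sign. The equation $q=r^2+2t^2$ has exactly four integer solutions, as $q$ splits in the principal ideal domain $\Z[\sqrt{-2}]$. Two of them have $r\equiv1\ (\mathrm{mod}\ 4)$. Hence $c(q)\equiv2\ (\mathrm{mod}\ 4)$.

The twist of $E$ by $\chi_q$ is $E^{(-q)}=E_q$, and $\tau(\chi_q)=i\sqrt q$. By \eqref{eq:birch} and \eqref{eq:tunnell} we get $\cL(\chi_q)=\kappa\,c(q)^2$ with $\kappa=i\beta/(4\Omega^-)$. Taking $q=3$ shows that $\kappa$ is rational.

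Finally, $y^{3/4}|h(x+iy)|$ is bounded because $h$ is a cusp form. By Parseval's identity,
\[
\sum_{k\leq X}c(k)^2\ll\int_0^1|h(x+i/X)|^2\,dx\ll X^{3/2}.\qedhere
\]
\end{proof}

\section{Main proposition and deduction of Theorem \ref{mthm1} and Theorem \ref{mthm2}}

Both theorems rest on the following criterion, which is proved in the remaining sections.

\begin{proposition}\label{mainprop}
Let $E/\Q$ be an elliptic curve with $L(E,1)\neq0$. Let $\psi$ be an even primitive character, possibly trivial, whose conductor $m$ is coprime to $N$, and suppose that $L(E,\psi,1)\neq0$. The following statements hold for every admissible prime $q$ that is sufficiently large in terms of $E$ and $\psi$.
\begin{enumerate}
\item[(a)] If $a_q-\psi(q)-\overline\psi(q)\notin\ell\,\Z[\psi]$ for each prime $\ell\mid n$, then $L(E,\psi\chi,1)\neq0$ for every even $\chi$ modulo $q$.
\item[(b)] If the integer $\cL(\chi_q)$ is coprime to $n$, then $L(E,\chi,1)\neq0$ for every odd $\chi$ modulo $q$.
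\item[(c)] If $(a_q-2,n)=1$ and $a_q\neq0,1$, then $L(E,\chi,1)\neq0$ for every even $\chi$ modulo any power of $q$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{mthm1}]
Suppose that $E$ has complex multiplication by an order in the field of discriminant $D<0$, and that $L(E,1)\neq0$. By Lemmas \ref{lem:sieve} and \ref{lem:class} there are $\gg X/(\log X)^2$ admissible primes $q\leq X$ that are inert in this field. For all large such $q$ we have $a_q=0$, by Deuring's criterion. Then $a_q-2$ is coprime to $n$, and Proposition \ref{mainprop}(a) with $\psi=1$ gives the second statement of the theorem.

Now let $E=E_1$. Apply Lemma \ref{lem:sieve} with $u=3$ and $v=16$, and let $\mathcal Q$ be the set of resulting primes in the range $X/(\log X)^3<q\leq X$. Then $\#\mathcal Q\gg X/(\log X)^2$. Every $q\in\mathcal Q$ is inert in $\Q(i)$, so no even twist modulo $q$ vanishes, as above.

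We remove from $\mathcal Q$ the primes with $|c(q)|\geq n^\alpha$. By Lemma \ref{lem:tunnell} their number is
\[
\ll X^{3/2}\Big(\frac{X}{(\log X)^3}\Big)^{-2\alpha}\ll X^{3/2-2\alpha}(\log X)^3,
\]
which is $o\big(X/(\log X)^2\big)$ since $\alpha>1/4$. For each remaining prime we have $0<|c(q)|<n^\alpha$, whereas every prime factor of $n$ is at least $n^\alpha$. Hence $c(q)$ is coprime to $n$. For large $X$ the numerator and denominator of $\kappa$ are coprime to $n$ as well, and therefore so is $\cL(\chi_q)=\kappa\,c(q)^2$. By Proposition \ref{mainprop}(b), no odd twist modulo $q$ vanishes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For the primes of Theorem \ref{mthm1}, Kato's theorem shows that $E(\Q(\mu_q))$ is finite. Ribet \cite{Ri} proved that an elliptic curve over $\Q$ has only finitely many torsion points over $\Q^{\mathrm{ab}}$. They are defined over a fixed number field, and for large $q$ this field meets $\Q(\mu_q)$ only in $\Q$. Thus $E(\Q(\mu_q))=E(\Q)$, which consists of the origin and the three points with $y=0$. A solution of $A^4-B^4=C^2$ with $ABC\neq0$ would give the further point $(A^2/B^2,AC/B^3)$.
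\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm2}]
We say that an admissible prime $q$ is \emph{good} for a curve if that curve has $(a_q-2,n)=1$ and $a_q\neq0,1$. We first show that all but at most two of the twists $E^{(d)}$ have infinitely many good primes.

Let $d_1\neq d_2$ be squarefree, let $D$ be the discriminant of $\Q(\sqrt{d_1d_2})$, and suppose that $D\neq12$. By Lemmas \ref{lem:sieve} and \ref{lem:class} there are $\gg X/(\log X)^2$ primes $q\leq X$ of the shape described in Lemma \ref{lem:sieve} with
\[
a_q(E^{(d_1)})=-a_q(E^{(d_2)})=a,
\]
say. Since $E$ has no complex multiplication, a theorem of Elkies \cite{El} shows that only $O(X^{3/4})$ primes $q\leq X$ have $a=0$. We discard these, and consider a large remaining prime $q$.

If $|a|\leq2$, then one of the two curves has $a_q\in\{-1,-2\}$, and $q$ is good for that curve because $(n,6)=1$. If $|a|>2$, then $a-2$ and $-a-2$ are nonzero and at most $2\sqrt q+2$ in absolute value. The largest prime factor of $n$ is at least $n^{1/2+\delta}$, so it divides neither of them. The other prime factor of $n$, if there is one, cannot divide both, as their sum is $-4$. Again $q$ is good for one of the curves.

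So at least one of $E^{(d_1)}$ and $E^{(d_2)}$ has infinitely many good primes, unless $d_1d_2$ is three times a square. Given $d_1$, this last condition determines $d_2$. There are therefore at most two exceptional values of $d$.

Let $d$ be any other value with $L(E^{(d)},1)\neq0$, and replace $E$ by $E^{(d)}$. We construct $S=\{q_1,q_2,\dots\}$ inductively from good primes that do not divide $N$. Suppose that $q_1,\dots,q_j$ have been chosen, where $j\geq0$. Let $G_j$ be the finite group generated by the even characters modulo these primes, and suppose that $L(E,\psi,1)\neq0$ for all $\psi\in G_j$. Choose a good prime $q_{j+1}=q$, larger than $N$ and the earlier primes, and so large that Proposition \ref{mainprop} applies to every $\psi\in G_j$. Part (c) gives statement (i) for this prime.

It remains to check the hypothesis of part (a). Let $\psi\in G_j$ and $\zeta=\psi(q)$, and suppose that
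\[
a_q-\zeta-\zeta^{-1}\in\ell\,\Z[\psi]
\]
for a prime $\ell\mid n$. Then $\zeta\neq1$, since $q$ is good. The order of $\psi$ is coprime to $6$, so some automorphism of $\Q(\psi)$ sends $\zeta$ to $\zeta^2$, and $\zeta^2\neq\zeta^{\pm1}$. Applying this automorphism and subtracting, we find that
\[
\zeta+\zeta^{-1}-\zeta^2-\zeta^{-2}
\]
is a nonzero element of $\ell\,\Z[\psi]$. All of its conjugates have absolute value at most $4<\ell$, which is impossible. Part (a) now shows that no twist by a character of $G_{j+1}$ vanishes. This completes the induction and proves (ii).

By Kato's theorem, every point of $E$ over one of the fields in the statement is a torsion point. By Ribet's theorem there are only finitely many such points.
\end{proof}

\section{Proof of Proposition \ref{mainprop} - characters of large order}\label{sec:large}

We need two moments, without any mollifier. The estimates are standard (compare \cite{Ch}), and we include the proof because of the extra twist by $\psi$. For $\nu=\pm1$, let $\sum^{\nu}$ denote a sum over the nonprincipal characters $\chi$ modulo $q$ with $\chi(-1)=\nu$.

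\begin{lemma}\label{lem:moments}
For primes $q\nmid mN$ we have
\[
\sideset{}{^\nu}\sum_{\chi}L(E,\psi\chi,1)=\frac q2+O\big(q^{3/4+\eps}\big)\qquad\text{and}\qquad\sideset{}{^\nu}\sum_{\chi}|L(E,\psi\chi,1)|^2\ll q^{1+\eps}.
\]
\end{lemma}
\begin{proof}
The form $f\otimes\psi$ is a newform of weight two and level $M=Nm^2$, with coefficients $b_k=a_k\psi(k)\ll k^{1/2+\eps}$. Its twist by $\chi$ has level $Mq^2$ and root number $\omega\chi(M)\tau(\chi)^2/q$, where $|\omega|=1$ and $\omega$ is the same for all $\chi$ in the sum \cite[Chapter 14]{IK}. For any $Y>0$ the approximate functional equation reads
\begin{equation}\label{eq:afe}
L(E,\psi\chi,1)=\sum_{k\geq1}\frac{b_k\chi(k)}{k}e^{-2\pi k/Y}+\omega\chi(M)\frac{\tau(\chi)^2}{q}\sum_{k\geq1}\frac{\overline{b_k\chi(k)}}{k}e^{-2\pi kY/Mq^2}.
\end{equation}
For $q\nmid k$, orthogonality and the Weil bound for Kloosterman sums give
\begin{align*}
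\sideset{}{^\nu}\sum_\chi\chi(k)&=\frac{q-1}2\big(\mathbf 1_{q\mid k-1}+\nu\mathbf 1_{q\mid k+1}\big)+O(1),\\
\sideset{}{^\nu}\sum_\chi\tau(\chi)^2\overline\chi(k)&=\frac{q-1}2\big(S(1,k;q)+\nu S(1,-k;q)\big)+O(1)\ll q^{3/2}.
\end{align*}

Take $Y=q^{3/2}$ and sum \eqref{eq:afe} over $\chi$. The term $k=1$ of the first series gives $q/2+O(1)$, and the other terms of that series give
\[
\ll q\sum_{j\geq1}(jq)^{-1/2+\eps}e^{-jq/Y}+Y^{1/2+\eps}\ll Y^{1/2+\eps}.
\]
The second series gives $O\big(q^{1/2}(q^2/Y)^{1/2+\eps}\big)$. This proves the first estimate.

For the second estimate take $Y=q$. Both series may be truncated at $k\leq q^{1+\eps}$ with a negligible error, and we apply to each the inequality
\[
\sum_{\chi\,(\mathrm{mod}\ q)}\Big|\sum_{k\leq Z}x_k\chi(k)\Big|^2\leq(q+Z)\sum_{k\leq Z}|x_k|^2.\qedhere
\]
\end{proof}

Now let $q$ be large and admissible. There are $O(q^{3/4})$ characters modulo $q$ whose order is not divisible by $n$. By the Cauchy-Schwarz inequality they contribute $O(q^{7/8+\eps})$ to the first moment in Lemma \ref{lem:moments}. Hence for each parity there is a character $\chi$, of order $n$ or $2n$ respectively, with $\cL(\psi\chi)\neq0$.

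Any other character modulo $q$ of the same order is $\chi^j$ with $(j,2n)=1$. Let $t$ be the order of $\psi$. The prime factors of $n$ exceed $n^{1/4}$, so $(n,2t)=1$ for large $q$. We may therefore choose $j'$ with $j'\equiv j\ (\mathrm{mod}\ n)$ and $j'\equiv1\ (\mathrm{mod}\ 2t)$. Then $\psi\chi^j=(\psi\chi)^{j'}$, so $\cL(\psi\chi^j)$ is a Galois conjugate of $\cL(\psi\chi)$. We conclude that
\begin{equation}\label{eq:large}
L(E,\psi\chi,1)\neq0\qquad\text{for every $\chi$ modulo $q$ of order $n$ or $2n$.}
\end{equation}
The same holds, of course, with $\psi$ replaced by the trivial character.

\section{Characters of small order}

We prove part (a). The principal character is covered by the hypothesis on $\psi$, and the characters of order $n$ by \eqref{eq:large}. Suppose then that $\chi$ has prime order $\ell\mid n$ and that $\cL(\psi\chi)=0$. The character $\psi\chi$ is even and primitive modulo $mq$, and $\ell$ does not divide the order of $\psi$. We apply Lemma \ref{lem:cong} modulo $mq$, with $w(a)=[a/mq]^+$ and with $\eta$ and $\xi$ induced by $\psi$ and $\chi$. Together with Lemma \ref{lem:norm} this gives
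\[
\big(a_q-\psi(q)-\overline\psi(q)\big)\cL(\psi)\in\ell\,\Z[\psi].
\]
The norm of $\cL(\psi)$ is a fixed nonzero integer, so for large $q$ it is coprime to $\ell$. Thus $\cL(\psi)$ is invertible modulo $\ell\,\Z[\psi]$, and we contradict the hypothesis of (a).

For part (b), the hypothesis implies that $\cL(\chi_q)\neq0$, and the characters of order $2n$ are covered by \eqref{eq:large}. Any other odd character is $\chi_q\xi$, where $\xi$ has prime order $\ell\mid n$. If $\cL(\chi_q\xi)=0$, then Lemma \ref{lem:cong} with $\eta=\chi_q$ and $w(a)=[a/q]^-$ shows that $\ell$ divides $\cL(\chi_q)$, contrary to the hypothesis.

\section{Characters of prime power conductor}

It remains to prove part (c). By part (a) with $\psi=1$, we know that $\cL(1)\neq0$ and that $\cL(\eta)\neq0$ for every even nonprincipal $\eta$ modulo $q$. By Hasse's bound, $a_q\not\equiv0,1\ (\mathrm{mod}\ q)$.

Suppose that $\chi$ is even of conductor $q^r$ with $r\geq2$, and that $\cL(\chi)=0$. Write $\chi=\eta\xi$, where $\eta$ is an even character modulo $q$ and $\xi$ has order $q^{r-1}$. For $j\geq1$ put
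\[
T_j=\sum_{\substack{a\,(\mathrm{mod}\ q^j)\\ q\nmid a}}\overline\eta(a)\Big[\frac a{q^j}\Big]^+.
\]
Lemma \ref{lem:cong}, applied with $\ell=q$, shows that $T_r\in q\,\Z[\eta]$. On the other hand, \eqref{eq:hecke} gives
\begin{equation}\label{eq:rec}
T_{j+1}=a_qT_j-\sum_{\substack{a\,(\mathrm{mod}\ q^j)\\ q\nmid a}}\overline\eta(a)\Big[\frac a{q^{j-1}}\Big]^+.
\end{equation}
For $j\geq2$ the last sum equals $qT_{j-1}$. Hence $T_r\equiv a_q^{r-2}T_2\ (\mathrm{mod}\ q)$, and so
\begin{equation}\label{eq:T2}
T_2\in q\,\Z[\eta].
\end{equation}

If $\eta$ is principal, then $T_1=(a_q-2)\cL(1)$ by Lemma \ref{lem:norm}, and \eqref{eq:rec} yields
\[
T_2=\big(a_q(a_q-2)-(q-1)\big)\cL(1)\equiv(a_q-1)^2\cL(1)\ (\mathrm{mod}\ q).
\]
This contradicts \eqref{eq:T2} once $q>|\cL(1)|$.

If $\eta$ is not principal, then \eqref{eq:rec} yields $T_2=a_q\cL(\eta)$, so $\cL(\eta)/q$ is a nonzero algebraic integer. Let $t$ be the order of $\eta$, and note that $\phi(t)\gg q^{1/4}$ as $q$ is admissible. The norm of $\cL(\eta)/q$ has absolute value at least one, so the inequality of arithmetic and geometric means gives
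\[
\sum_{\substack{j\,(\mathrm{mod}\ t)\\ (j,t)=1}}|\cL(\eta^j)|^2\geq\phi(t)q^2\gg q^{9/4}.
\]
By \eqref{eq:birch} and Lemma \ref{lem:moments} with $\psi=1$, the same sum is $O(q^{2+\eps})$. This is a contradiction for large $q$, and Proposition \ref{mainprop} is proved.

\end{document}
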